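\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\mb}{\bar m}
\newcommand{\e}{\epsilon}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}{Example}

\begin{document}

\title{A minimal model for lines in a plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kajiura showed that the twisted de Rham DG category of finitely many lines in $\R^2$ is homotopy equivalent to an $A_\infty$-category whose transversal products count convex polygons. We give a short, self-contained proof of this theorem, including the signs. Homological perturbation theory (HPT) is applied once, to the de Rham category itself. The key point is a closed formula for the resulting $A_\infty$-functor in terms of products of three smooth step functions. It reduces the HPT recursion to the Leibniz rule.
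\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lines in the symplectic plane give one of the most elementary examples of a Fukaya category \cite{Fu}. Morphisms between different lines are spanned by their intersection point, and a clockwise convex polygon bounded by the lines contributes $\pm e^{-\Area}$ to a higher product. This rule does not cover the non-transversal products, in which a line is repeated, so it does not yet define an $A_\infty$-category. Kajiura \cite[Theorem 3.2]{Ka} proved that it can be completed to an $A_\infty$-category which is homotopy equivalent to a DG category $\cC_{DR}$ of rapidly decreasing differential forms on $\R$. The result is motivated by homological mirror symmetry for two-tori, to which it is applied in \cite{Ka2,Ka3}.

The general strategy goes back to Kontsevich and Soibelman \cite{KoSo}. They apply homological perturbation theory (HPT) to a de Rham category, using a smoothing of the Morse-theoretic homotopy of Harvey and Lawson \cite{HaLa}, and identify the trees of HPT with the gradient trees of Fukaya and Oh \cite{FO}. An asymptotic version for the Witten Laplacian is proved in \cite{CLM}. For lines, the relation between gradient trees and holomorphic triangles and quadrilaterals is made explicit in \cite{Su1,Su2}.

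The proof in \cite{Ka} uses the homotopy without smoothing. This homotopy does not preserve smooth forms, so one first constructs an algebra of formal step functions and delta functions. Two auxiliary DG categories are built from this algebra and compared with $\cC_{DR}$. Then HPT is applied to one of them, and the trees which contribute are matched with polygons.

In this paper we stay inside $\cC_{DR}$. Following the smoothing idea of \cite{KoSo}, which is also mentioned in the introduction of \cite{Ka}, we replace Kajiura's step functions by smooth ones of a small fixed width. Existence and homotopy equivalence then follow from a single application of HPT, and the problem is to compute the transversal products. Our contribution is a closed formula for the transversal components of the $A_\infty$-functor. Every such component of order $k\ge2$ either vanishes by degree or has the form
\[
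 \sum_{\e=\pm}\kappa^\e\,\theta_1^\e\,\theta_k^\e\,\chi_{0k}^\e,
 \qquad \kappa^\e\in\{0,1,-1\},
\]
where the three step functions belong to the first input, the last input and the output. Differentiating the first two gives the two terms of the HPT recursion, and differentiating the third gives the polygon. Products with an output of degree zero are found by evaluating the same formula at a point. Thus we need no generalized functions, auxiliary categories, limits or sums over trees.

We fix conventions in section \ref{sec:recall}, where we also prove the classical form of HPT that we use. Section \ref{sec:lines} contains the statement of the main theorem (Theorem \ref{thm:main}) and the construction of the category. In section \ref{sec:polygon} we describe convex polygons by inequalities and look at the first example of the formula above. The theorem is proved in section \ref{sec:proof}, and section \ref{sec:conclude} compares our category with that of \cite{Ka}.

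All vector spaces are real. As in \cite{Ka}, categories are not required to have units. The symbol $\e$ denotes a sign $\pm=\pm1$, and $\ind{P}$ is $1$ if the statement $P$ holds and $0$ otherwise.

\section{$A_\infty$-categories and homological perturbation theory}
\label{sec:recall}

\subsection{$A_\infty$-categories}

Let $V=\{V_{ab}\}$ be graded vector spaces indexed by pairs of objects. Let $T$ be the direct sum of the spaces $V_{a_0a_1}\otimes\cdots\otimes V_{a_{k-1}a_k}$ of all lengths $k\ge1$. In this section, degrees of maps and Koszul signs refer to the shifted degree $|w|-1$ of $w\in V_{ab}$. Put
\[
 \Delta(w_1,\dots,w_k)=\sum_{j=1}^{k-1}(w_1,\dots,w_j)\otimes(w_{j+1},\dots,w_k).
\]
A degree one map $\mb:T\to V$, with components $\mb_k:V_{a_0a_1}\otimes\cdots\otimes V_{a_{k-1}a_k}\to V_{a_0a_k}$, gives an operator $D=\sum \Id^{\otimes i}\otimes\mb_l\otimes\Id^{\otimes j}$ on $T$ with $\Delta D=(D\otimes\Id+\Id\otimes D)\Delta$. It defines an {\em $A_\infty$-category} if $\mb D=0$. The usual products, of unshifted degree $2-k$, are
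\begin{equation}\label{susp}
 m_k(w_1,\dots,w_k)=(-1)^{\sum_i(k-i)(|w_i|-1)}\,\mb(w_1,\dots,w_k).
\end{equation}

For a DG category $A$, put $\mu(\alpha,\beta)=(-1)^{|\alpha|-1}\alpha\beta$. The Leibniz rule and associativity become
\[
 d\mu=-\mu(d\otimes\Id+\Id\otimes d),\qquad
 \mu(\mu\otimes\Id+\Id\otimes\mu)=0.
\]
An {\em $A_\infty$-functor} from $(V,\mb)$ to $A$ which is the identity on objects is a degree zero map $g:T\to A$ such that
\begin{equation}\label{functor}
 dg+\mu(g\otimes g)\Delta=gD.
\end{equation}
It is a {\em homotopy equivalence} if its restriction to length one is a quasi-isomorphism. These are the conventions of \cite[section 2]{Ka}.

\subsection{Homological perturbation theory for DG categories}

The following theorem is classical \cite{Kad,GS,Me,KoSo}. We include the usual inductive proof.

\begin{thm}\label{thm:HPT}
Let $A$ be a DG category. Suppose that for all objects $a,b$ we have maps $\iota:V_{ab}\to A_{ab}$ and $\pi:A_{ab}\to V_{ab}$ of degree zero and $h:A_{ab}\to A_{ab}$ of degree $-1$ with
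\begin{equation}\label{SDR}
 d\iota=0,\qquad \pi d=0,\qquad \pi\iota=\Id,\qquad dh+hd=\Id-\iota\pi.
\end{equation}
Set $g=\iota$ and $\lambda=\mb=0$ in length one, and in greater lengths set recursively
\begin{equation}\label{rec}
 \lambda=\mu(g\otimes g)\Delta,\qquad g=-h\lambda,\qquad \mb=\pi\lambda.
\end{equation}
Then $(V,\mb)$ is an $A_\infty$-category and $g$ is a homotopy equivalence from it to $A$.
\end{thm}

\begin{proof}
We show $d\lambda=-\lambda D$ and $dg=gD-\lambda$ by induction on the length. Both are clear in length one. In a greater length, the induction hypothesis gives
\[
 d\lambda=-\mu(dg\otimes g+g\otimes dg)\Delta
 =-\lambda D+\mu(\lambda\otimes g+g\otimes\lambda)\Delta,
\]
and the last term vanishes by associativity. Hence
\[
 dg=(\iota\pi+hd-\Id)\lambda=\iota\mb-h\lambda D-\lambda=gD-\lambda.
\]
This proves \eqref{functor}, and also $\mb D=\pi\lambda D=-\pi d\lambda=0$. By \eqref{SDR}, $\iota$ is a quasi-isomorphism.
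\end{proof}

\section{The $A_\infty$-category of lines}
\label{sec:lines}

\subsection{The main theorem}

Let $\fF_N$ be a set of $N\ge2$ real polynomials $f_a$ of degree at most two, which we identify with their labels $a$. Write $\ell_a(x)=f_a'(x)=t_ax+s_a$, and let $L_a\subset\R^2$ be the graph of $\ell_a$. We assume that the slopes $t_a$ are pairwise different and that no three of the lines have a common point. Put $f_{ab}=f_a-f_b$. For $a\ne b$, let $v_{ab}$ be the point $L_a\cap L_b$ and $x_{ab}$ its $x$-coordinate. Since no line is vertical,
\begin{equation}\label{distinct}
 x_{ab}\ne x_{ac}\qquad\text{for pairwise different }a,b,c.
\end{equation}
Other coincidences among the $x_{ab}$ are allowed.

\begin{defn}[$\cC_{DR}(\fF_N)$]
Let $\Omega(\R)=\cS(\R)\oplus\cS(\R)dx$, where $\cS(\R)$ is the Schwartz space. The DG category $\cC_{DR}(\fF_N)$ has $\fF_N$ as its set of objects. Its complex of morphisms from $a$ to $b$ is $(\Omega(\R),\,d-df_{ab}\wedge)$, and its composition is the wedge product.
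\end{defn}

\begin{defn}[CC-polygon]
A sequence $\vec v$ of points is a {\em clockwise convex polygon (CC-polygon)} if it lists the vertices of a convex polygon, going once around clockwise. If no side is vertical, its {\em sign} $\sigma(\vec v)$ is $-1$ when the leftmost vertex precedes the rightmost one in the list, and $+1$ otherwise.
\end{defn}

\begin{thm}[Kajiura \cite{Ka}]\label{thm:main}
There is an $A_\infty$-category $\cC(\fF_N)$, with set of objects $\fF_N$ and spaces of morphisms $V_{ab}$, which has the following properties.
\begin{itemize}
\item[(i)] For $a\ne b$, the space $V_{ab}$ has a single basis element $[v_{ab}]$. Its degree is zero if $t_a<t_b$ and one if $t_a>t_b$.
\item[(ii)] For $a\ne b$, $m_1$ vanishes on $V_{ab}$. Let $k\ge2$, let $a_0,\dots,a_k$ be pairwise different, and put $\vec v=(v_{a_0a_1},\dots,v_{a_{k-1}a_k},v_{a_ka_0})$. Then
\[
 m_k([v_{a_0a_1}],\dots,[v_{a_{k-1}a_k}])
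 =\sigma(\vec v)^k\,e^{-\Area(\vec v)}\,[v_{a_0a_k}]
\]
if $\vec v$ is a CC-polygon, and this product is zero otherwise.
\item[(iii)] There is a homotopy equivalence $\cC(\fF_N)\to\cC_{DR}(\fF_N)$.
\end{itemize}
\end{thm}

The sign in (ii) is left unspecified in \cite[Theorem 3.2]{Ka}. The one above agrees with that of the explicit category in \cite[subsection 3.3]{Ka}.

\subsection{Smooth step functions}

Let $X=\{x_{ab}\mid a\ne b\}\subset\R$. Choose $\eta>0$ so small that the intervals $J(p)=[p,p+\eta]$ for different points $p\in X$ are disjoint. Fix a smooth function $\theta$ with $\theta(x)=0$ for $x\le0$ and $\theta(x)=1$ for $x\ge\eta$. With $x_{aa}:=0$, put
\[
 \theta_{ab}^+(x)=\theta(x-x_{ab}),\qquad
 \theta_{ab}^-=1-\theta_{ab}^+,\qquad
 \delta_{ab}=d\theta^+_{ab}.
\]
Thus $d\theta_{ab}^\e=\e\delta_{ab}$ and $\int\delta_{ab}=1$. For $a\ne b$, the form $\delta_{ab}$ is supported in $J(x_{ab})$, and we put
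\[
 \chi_{ab}^\e=\theta_{ab}^{\e}\quad\text{if }t_a<t_b,\qquad
 \chi_{ab}^\e=\theta_{ab}^{-\e}\quad\text{if }t_a>t_b.
\]
This function records which of the two lines is higher. Indeed, $\ell_b-\ell_a=(t_b-t_a)(x-x_{ab})$, so for $p\in X$ with $p\ne x_{ab}$ we have
\begin{equation}\label{const}
 \theta_{ab}^\e=\ind{\e p>\e x_{ab}},\qquad
 \chi_{ab}^\e=\ind{\e\ell_b(p)>\e\ell_a(p)}\qquad\text{on }J(p).
\end{equation}
By \eqref{distinct}, this applies whenever $p=x_{ac}$ or $p=x_{bc}$ for a third line $L_c$. Since each step lies to the right of its point $x_{ab}$, we also have
\begin{equation}\label{tie}
 \theta_{ab}^+(p)=\ind{p>x_{ab}}\qquad\text{for all }p\in X,\text{ including }p=x_{ab}.
\end{equation}

\subsection{The $A_\infty$-category $\cC(\fF_N)$}

Let $A_{ab}=e^{-f_{ab}}\Omega(\R)$, with the ordinary differential $d$ and the wedge product. Since $d-df_{ab}\wedge=e^{f_{ab}}\,d\,e^{-f_{ab}}$ and $f_{ab}+f_{bc}=f_{ac}$, multiplication by $e^{f_{ab}}$ identifies $A$ with $\cC_{DR}(\fF_N)$ as a DG category.

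For all $a,b$, let $V_{ab}=\R\cdot u_{ab}$. We define $\iota,\pi,h$ as follows, where $\alpha\in A^0_{ab}$ and $\beta\in A_{ab}^1$. The components not listed vanish by degree.
\begin{itemize}
\item If $t_a<t_b$, then $|u_{ab}|=0$ and
\[
 \iota u_{ab}=1,\qquad \pi\alpha=\alpha(x_{ab})\,u_{ab},\qquad
 (h\beta)(x)=\int_{x_{ab}}^x\beta.
\]
\item If $t_a>t_b$ or $a=b$, then $|u_{ab}|=1$ and
\[
 \iota u_{ab}=\delta_{ab},\qquad \pi\beta=\Big(\int_\R\beta\Big)u_{ab},\qquad
 (h\beta)(x)=\int_{-\infty}^x(\beta-\iota\pi\beta).
\]
\end{itemize}

\begin{lem}\label{lem:SDR}
These maps are well defined and satisfy \eqref{SDR} and $h\iota=0$.
\end{lem}

\begin{proof}
In the first case $e^{f_{ab}}$ is a Gaussian, so $1\in A_{ab}^0$. In the second case $e^{-f_{ab}}$ is a Gaussian or $1$, so $A_{ab}\subset\Omega(\R)$ and the integrals converge. Also $\delta_{ab}\in A^1_{ab}$, because it has compact support. The identities follow from the fundamental theorem of calculus.

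It remains to show that $\psi=e^{f_{ab}}h\beta$ is a Schwartz function. We have $\psi'=f_{ab}'\psi+\varphi$ with $\varphi\in\cS(\R)$, so rapid decay of $\psi$ implies that of all its derivatives. After a translation, $x_{ab}=0$ and $f_{ab}=\tau x^2+\mathrm{const}$, where $\tau=(t_a-t_b)/2$. Let $x>0$. In the first case $\tau<0$, and
\[
 |\psi(x)|=\Big|\int_0^xe^{\tau(x^2-y^2)}\varphi(y)\,dy\Big|
 \le e^{3\tau x^2/4}\int_0^{x/2}|\varphi|+\int_{x/2}^x|\varphi|.
\]
In the second case $\tau\ge0$ and $\int_\R(\beta-\iota\pi\beta)=0$, so
\[
 |\psi(x)|=\Big|\int_x^\infty e^{\tau(x^2-y^2)}\varphi(y)\,dy\Big|
 \le\int_x^\infty|\varphi|.
\]
Both bounds decay faster than any power of $x$. The argument for $x<0$ is the same.
\end{proof}

\begin{defn}[$\cC(\fF_N)$]
We let $\cC(\fF_N)$ be the $A_\infty$-category $(V,\mb)$ which Theorem \ref{thm:HPT} produces from these maps.
\end{defn}

\section{Polygons and an example}
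\label{sec:polygon}

Consider pairwise different objects $a_0,\dots,a_k$. We write $i$ for $a_i$ in subscripts, and read indices modulo $k+1$. Put
\[
 v_i=v_{i-1,i},\quad x_i=x_{i-1,i},\quad u_i=u_{i-1,i},\quad
 \theta^\e_i=\theta^\e_{i-1,i},\quad \delta_i=\delta_{i-1,i},\quad J_i=J(x_i).
\]
Then $\vec v=(v_1,\dots,v_{k+1})$, the output vertex is $v_0=v_{k+1}$, and the segment from $v_i$ to $v_{i+1}$ lies on $L_i$. We call $i$ an {\em ascent} if $t_{i-1}<t_i$, that is, if $|u_i|=0$.

\subsection{CC-polygons and ascents}

For $1\le r<q\le k+1$, let $M^\e(r,q)$ be the condition
\[
 \e x_r<\e x_{r+1}<\cdots<\e x_q>\e x_{q+1}>\cdots>\e x_{r+k+1}=\e x_r.
\]

\begin{lem}\label{lem:polygon}
Let $k\ge2$.
\begin{itemize}
\item[(a)] If $\vec v$ is a CC-polygon, then there are exactly two ascents $r<q$ in $\{1,\dots,k+1\}$, and $M^\e(r,q)$ holds precisely for $\e=-\sigma(\vec v)$.
\item[(b)] If $M^\e(r,q)$ holds and no index other than $r,q$ is an ascent, then $\vec v$ is a CC-polygon.
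\end{itemize}
\end{lem}

\begin{proof}
(a) The clockwise boundary runs from the leftmost vertex to the rightmost one along the graph of a concave function, and returns along the graph of a convex function. The slope drops at every intermediate vertex of either path, and it rises at the two extreme vertices.

(b) The points $v_r,v_q$ cut the closed path into two parts, one running to the right and one to the left. The slopes decrease along each. So the first part is the graph of a concave function, and the second is the graph of a convex function on the same interval. Their difference is concave, vanishes at both ends and is not identically zero. It is therefore positive in the interior. Hence the two graphs bound a convex polygon, which is traversed clockwise.
\end{proof}

\subsection{Polygons with a vertical side}

This subsection motivates the formula of the next section and is not used in the proof.

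\begin{exmp}
Let $k=2$, $t_0<t_1>t_2$ and $x_1<x_2$. Then $\lambda(u_1,u_2)=-\delta_2$, so $g(u_1,u_2)=h\delta_2$. If $t_0>t_2$, the lines $L_0$ and $L_2$ meet to the right of $x_2$ and close up a clockwise triangle. In this case $g(u_1,u_2)=\theta_2^+-\theta_0^+$ and $m_2(u_1,u_2)=u_{02}$. If $t_0<t_2$, the two lines diverge to the right of $x_2$. In this case $g(u_1,u_2)=\theta_2^+$ and $m_2(u_1,u_2)=0$.
\end{exmp}

In both cases $g(u_1,u_2)$ is the smoothed characteristic function of the set of those $x$ for which $L_0,L_1,L_2$ and the vertical line over $x$ bound a CC-polygon in this order. Formula \eqref{closed} below extends this description to all $k$. Counting polygons with one side on a moving fibre is an idea familiar from Floer theory for families \cite{Fu2}.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\subsection{Reduction to a count of polygons}

Conditions (i) and (iii) and the equality $m_1=0$ hold by construction. The rest of (ii) is a consequence of the following proposition, which we prove in the next subsection.

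\begin{prop}\label{prop:key}
Let $k\ge2$ and let $a_0,\dots,a_k$ be pairwise different. Then $m_k(u_1,\dots,u_k)$ equals $\sigma(\vec v)^ku_{0k}$ if $\vec v$ is a CC-polygon, and is zero otherwise.
\end{prop}

Indeed, put $[v_{ab}]=e^{-f_{ab}(x_{ab})}u_{ab}$. Passing to these bases multiplies the structure constant by $e^{-S}$, where
\[
 S=\sum_{i=1}^{k+1}(f_{i-1}-f_i)(x_i)
 =\sum_{i=0}^k\big(f_i(x_{i+1})-f_i(x_i)\big)=\oint_{\vec v}y\,dx.
\]
For a CC-polygon this integral is $\Area(\vec v)$. Theorem \ref{thm:main} follows. \qed

\subsection{Deriving the transversal products}

For $0\le i<j\le k$, write $g_{ij}=g(u_{i+1},\dots,u_j)$. Then
\begin{equation}\label{lambda}
 \lambda_{0k}:=\lambda(u_1,\dots,u_k)=\sum_{j=1}^{k-1}\mu(g_{0j},g_{jk}).
\end{equation}
If there are $n$ ascents among $i+1,\dots,j$, then $g_{ij}$ is a form of degree $1-n$. Since $h$ takes values in functions,
\begin{equation}\label{vanish}
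 g_{ij}=0\qquad\text{if }j-i\ge2\text{ and }n\ne1.
\end{equation}
If $n=1$ and the ascent is $r$, we put
\[
 \kappa_{ij}^\e=(-1)^{r-i-1}\,\e^{\,j-i-1}\,
 \ind{\e x_{i+1}>\cdots>\e x_r<\cdots<\e x_j}.
\]
Here the first chain of inequalities is empty if $r=i+1$, and the second is empty if $r=j$.

\begin{lem}\label{lem:closed}
Suppose that $r$ is the only ascent among $1,\dots,k$. Then
\begin{equation}\label{closed}
 g_{0k}=\sum_{\e=\pm}\kappa_{0k}^\e\,\theta_1^\e\,\theta_k^\e\,\chi_{0k}^\e
\end{equation}
holds on $\R$ if $k\ge2$, and outside $J_1$ if $k=1$. Moreover, for $k\ge2$, Proposition \ref{prop:key} holds for this sequence.
\end{lem}

\begin{proof}
Denote the right hand side of \eqref{closed} by $G$. We use induction on $k$. If $k=1$, then $g_{01}=1$ and $G=(\theta_1^+)^3+(\theta_1^-)^3$, which is $1$ outside $J_1$.

Let $k\ge2$. In each term of \eqref{lambda} one factor contains no ascent, so \eqref{vanish} leaves
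\begin{equation}\label{two}
 \lambda_{0k}=\ind{r>1}\,\delta_1\,g_{1k}-\ind{r<k}\,g_{0,k-1}\,\delta_k.
\end{equation}
We claim that, term by term, this equals
\begin{equation}\label{leibniz}
 -\sum_\e\kappa_{0k}^\e\,(d\theta_1^\e)\,\theta_k^\e\,\chi_{0k}^\e
 -\sum_\e\kappa_{0k}^\e\,\theta_1^\e\,(d\theta_k^\e)\,\chi_{0k}^\e.
\end{equation}
The first terms are supported in $J_1$. If $r>1$, the induction hypothesis gives $g_{1k}=\sum_\e\kappa_{1k}^\e\theta_2^\e\theta_k^\e\chi_{1k}^\e$ on $J_1$. (For $k=2$, note that $J_1\cap J_2=\emptyset$.) By \eqref{const} and $\ell_0(x_1)=\ell_1(x_1)$,
\[
 \kappa_{1k}^\e\theta_2^\e=-\e\kappa_{0k}^\e,\qquad
 \chi_{1k}^\e=\chi_{0k}^\e\qquad\text{on }J_1,
\]
so the first terms agree. If $r=1$, both vanish, because $\kappa_{0k}^\e\ne0$ implies $\e x_1<\e x_k$ and hence $\theta_k^\e=0$ on $J_1$. The second terms are compared on $J_k$ in the same way. If $r<k$, we use
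\[
 \kappa_{0,k-1}^\e\theta_{k-1}^\e=\e\kappa_{0k}^\e,\qquad
 \chi_{0,k-1}^\e=\chi_{0k}^\e\qquad\text{on }J_k,
\]
and if $r=k$, we use $\kappa_{0k}^\e\theta_1^\e=0$ on $J_k$. This proves the claim.

By \eqref{leibniz} and the Leibniz rule,
\[
 \lambda_{0k}=-dG+\sum_\e\kappa_{0k}^\e\,\theta_1^\e\,\theta_k^\e\,d\chi_{0k}^\e.
\]
The last sum is supported in $J_0$, where \eqref{const} gives
\begin{equation}\label{atzero}
 \kappa_{0k}^\e\,\theta_1^\e\,\theta_k^\e=(-1)^{r-1}\e^{k-1}\,\ind{M^\e(r,k+1)}.
\end{equation}
By Lemma \ref{lem:polygon}, $M^\e(r,k+1)$ holds if and only if $\vec v$ is a CC-polygon and $\e=-\sigma(\vec v)$. In that case $k+1$ is the second ascent, so $t_0>t_k$ and $d\chi_{0k}^\e=-\e\delta_0=-\e\,\iota u_{0k}$. Therefore
\[
 \lambda_{0k}=-dG+c\,\iota u_{0k},\qquad
 c=\begin{cases}
 (-1)^{k-r}\sigma(\vec v)^k&\text{if $\vec v$ is a CC-polygon},\\
 0&\text{otherwise}.
 \end{cases}
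\]

Next, $G\in A_{0k}^0$ and $\pi G=0$. Indeed, if $t_0<t_k$, then $G$ is constant near $+\infty$ and near $-\infty$, and $G(x_0)=0$ because \eqref{atzero} vanishes. If $t_0>t_k$, each summand of $G$ contains the compactly supported factor $\theta_1^\e\theta_0^{-\e}$, and $\pi$ is zero on functions. Lemma \ref{lem:SDR} now gives
\[
 g_{0k}=-h\lambda_{0k}=hdG=G,\qquad
 \mb(u_1,\dots,u_k)=\pi\lambda_{0k}=c\,u_{0k}.
\]
The sign in \eqref{susp} is $(-1)^{k-r}$, so $m_k(u_1,\dots,u_k)$ has the asserted value.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
If there are $n$ ascents among $1,\dots,k$, the product has degree $2-n$. Also, $|u_{0k}|$ is $1$ if $k+1$ is an ascent and $0$ if not. So unless there are exactly two ascents $r<q$ in $\{1,\dots,k+1\}$, the product vanishes, and $\vec v$ is not a CC-polygon by Lemma \ref{lem:polygon}(a). The case $q=k+1$ is covered by Lemma \ref{lem:closed}.

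Let $q\le k$. Then $t_0<t_k$, and \eqref{susp}, \eqref{lambda} and \eqref{vanish} give
\[
 m_k(u_1,\dots,u_k)=C\,u_{0k},\qquad
 C=(-1)^{r+q+1}\sum_{j=r}^{q-1}g_{0j}(x_0)\,g_{jk}(x_0).
\]
As $x_0\notin J_1\cup J_k$, we may insert \eqref{closed} for both factors, with summation signs $\e$ and $\e'$. Since $\ell_0(x_0)=\ell_k(x_0)$, formula \eqref{const} gives $\chi_{jk}^{\e'}(x_0)=\chi_{0j}^{-\e'}(x_0)\in\{0,1\}$. Hence only $\e'=-\e$ contributes, and
\begin{equation}\label{sum}
 C=(-1)^{r+q+1}\sum_\e\sum_{j=r}^{q-1}\kappa_{0j}^\e\,\kappa_{jk}^{-\e}\cdot
 (\theta_1^\e\theta_k^{-\e})(x_0)\cdot
 (\theta_j^\e\theta_{j+1}^{-\e})(x_0)\cdot\chi_{0j}^\e(x_0).
\end{equation}
By \eqref{const} and \eqref{tie},
\[
 (\theta_1^\e\theta_k^{-\e})(x_0)=\ind{\e x_k>\e x_0>\e x_1},\qquad
 (\theta_j^\e\theta_{j+1}^{-\e})(x_0)=\ind{\e x_j<\e x_{j+1}}\,\ind{x_0\in I_j},
\]
where $I_j$ is the interval between $x_j$ and $x_{j+1}$, open on the left and closed on the right. These inequalities, together with those in $\kappa_{0j}^\e$ and $\kappa_{jk}^{-\e}$, make up exactly the condition $M^\e(r,q)$. The signs in \eqref{sum} multiply to
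\[
 (-1)^{r+q+1}\cdot(-1)^{r-1}\e^{j-1}\cdot(-1)^{q-j-1}(-\e)^{k-j-1}=(-\e)^k.
\]
Thus
\[
 C=\sum_\e(-\e)^k\,\ind{M^\e(r,q)}\sum_{j=r}^{q-1}\ind{x_0\in I_j}\,\chi_{0j}^\e(x_0).
\]
By Lemma \ref{lem:polygon}, this is zero unless $\vec v$ is a CC-polygon, and then only $\e=-\sigma(\vec v)$ contributes. In that case $x_0$ lies strictly between $x_r$ and $x_q$, so it belongs to exactly one of the consecutive intervals $I_r,\dots,I_{q-1}$. The lines $L_r,\dots,L_{q-1}$ carry the upper sides of the polygon if $\e=+$ and the lower sides if $\e=-$. The vertex $v_0$ is on none of them, so convexity gives $\e\ell_j(x_0)>\e\ell_0(x_0)$, that is, $\chi_{0j}^\e(x_0)=1$. The inner sum is therefore $1$, and $C=\sigma(\vec v)^k$.
\end{proof}

\section{Concluding remarks}
\label{sec:conclude}

The category constructed here is minimal, and all its $N^2$ spaces of morphisms are one-dimensional. The category of \cite{Ka} has infinite dimensional spaces of endomorphisms, but the same transversal products.

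Our non-transversal products are determined by the recursion \eqref{rec}. For instance, $m_2([v_{ab}],[v_{ba}])=\pi\delta_{ab}=u_{aa}$ for $a\ne b$. Beyond its main theorem, \cite{Ka} gives closed formulas for non-transversal products in its own model, and \cite{Ka3} does so for two-tori. Theorem \ref{thm:main} does not require such formulas, and we have not derived their analogues here. When a line is repeated, adjacent step functions can have the same centre, and \eqref{const} no longer applies to them.

\end{document}
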